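\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\def\ep{\epsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Almost existence on symplectic tori]{Nearly integrable Hamiltonians on symplectic tori and almost existence of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
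On a torus with an irrational linear symplectic form, a Hamiltonian can have an interval of energy levels without periodic orbits. Whether this can happen for the standard form is an old question. We answer it, in every dimension, for Hamiltonians that are $C^0$-close to a function of the actions, {\it with no twist or non-degeneracy assumption}. Near any regular level of the unperturbed function, almost every level carries a non-contractible periodic orbit. Among all linear symplectic tori with a Lagrangian subtorus, we determine exactly those for which this holds. The proof has an algebraic part and a variational part. In the first, we show that the periodic lift of a domain in a torus contains a cycle which cannot be pushed to infinity in some rational direction. In the second, such a cycle is turned into a linking for the action functional. As applications we obtain closed characteristics on a class of stable hypersurfaces, and at least quadratic growth of periodic orbits for a $C^0$-open set of time-dependent Hamiltonians.
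\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hofer--Zehnder and Struwe (\cite{HZ94}, \cite{Str90}), almost every compact regular energy level of a Hamiltonian on $\R^{2n}$ carries a periodic orbit. This is called the {\it almost existence property}, and it holds on every symplectic manifold of finite Hofer--Zehnder capacity (\cite{HZ94}, \cite{MS05}). Zehnder \cite{Zeh87} found that it fails on tori with suitable irrational linear symplectic forms. Herman \cite{Her91} showed that, under a Diophantine condition, the failure survives all $C^{\infty}$-small perturbations of the Hamiltonian. Usher \cite{Ush12} carried Zehnder's example to many other closed manifolds. These constructions all rely on irrational periods, and they leave the following question, which goes back to \cite{Zeh87} and \cite{HZ94}.

\begin{question} \label{question}
Does the standard symplectic torus $\R^{2n}/\Z^{2n}$ have the almost existence property?
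\end{question}

To our knowledge this is open in general. If a hypersurface lifts to a compact hypersurface in the covering $T^*S^1 \times T^{2n-2}$, then a neighborhood of the lift embeds in $\C \times T^{2n-2}$, and the work of Floer, Hofer and Viterbo \cite{FHV90} applies. See Jiang \cite{Jia94} for closed characteristics on a class of hypersurfaces in tori. In $T^*T^n$, Biran, Polterovich and Salamon \cite{BPS03} found non-contractible orbits of compactly supported Hamiltonians which are large on the zero section; see also \cite{Web06} and \cite{Xue17}. On the closed torus, Polterovich \cite{Pol14} obtained invariant measures with large rotation vectors, and observed that in general they cannot be replaced by periodic orbits in a prescribed class. Near an integrable system one also has the higher-dimensional Poincar\'e--Birkhoff theorems (\cite{CZ83}, \cite{BK87}, \cite{FU17}). These require a twist condition on the frequencies.

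This paper settles Question \ref{question} for nearly integrable Hamiltonians, and more generally for energy levels which separate two suitably linked families of Lagrangian tori. We do not settle it for arbitrary Hamiltonians. In particular we obtain no bound on the Hofer--Zehnder capacity of the torus (see Remark \ref{rmk-limit}).

Equip $\R^{2n} = \R^n \times \R^n$ with coordinates $(p,q)$ and the form $\omega = \sum dp_i \wedge dq_i$. Hamilton's equations are $\dot q = \partial_p H$, $\dot p = -\partial_q H$. Let $M = \R^{2n}/\Lambda$, where $\Lambda$ is a lattice such that
\[ \Lambda_0 := \{ a \in \R^n \,|\, (0,a) \in \Lambda \} \]
has rank $n$. Every linear symplectic torus which contains a Lagrangian subtorus has this form, and this includes all rational ones. The projection $\Lambda_1$ of $\Lambda$ to the $p$-factor is a lattice in $\R^n$, and
\[ \pi: M \to B := \R^n/\Lambda_1 \]
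is a Lagrangian fibration. Its {\it period group} $\Gamma \leq \R$ is generated by the numbers $a \cdot b$ with $a \in \Lambda_0$ and $b \in \Lambda_1$. For the standard torus $\Gamma = \Z$. An orbit of period $\tau>0$ is {\it in the class $a \in \Lambda_0$} if its lift to $\R^{2n}$ satisfies $x(\tau) = x(0) + (0,a)$. For $H \in C^{\infty}(M)$ and $a \neq 0$, let $T_a(H,s) \in (0,\infty]$ be the least period of an orbit in the class $a$ on $\{H = s\}$, with the value $\infty$ if there is no such orbit.

\subsection{Nearly integrable Hamiltonians}
Our first result says that Zehnder's example is the only source of failure near integrable systems.

\begin{theorem} \label{thm-main}
The following are equivalent.
\begin{itemize}
\item[(i)] The period group $\Gamma$ is cyclic.
\item[(ii)] For every $h \in C^{\infty}(B)$, every non-empty regular level of $h \circ \pi$ carries a periodic orbit.
\item[(iii)] For every $h \in C^{\infty}(B)$ and every interval $[c_0,c_1] \subset h(B)$ of regular values, there exist a primitive $a \in \Lambda_0$ and $C>0$ with the following property. If $H \in C^{\infty}(M)$ and $\ep := \max |H - h\circ \pi| < (c_1-c_0)/2$, then
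\[ \int_{c_0+\ep}^{c_1-\ep} T_a(H,s)\, ds \leq C. \]
In particular, almost every level of $H$ in $(c_0+\ep, c_1-\ep)$ carries a periodic orbit in the class $a$.
\end{itemize}
\end{theorem}

Thus (ii) and (iii) hold on every rational linear torus. Nothing is assumed about the Hessian of $h$, so the Gauss map of its levels may be degenerate everywhere. Nothing is assumed about the derivatives of the perturbation, and its size is limited only by the distance between the critical values of $h$.

\begin{ex} \label{ex-cos}
On the standard torus let $H = \sum_{i=1}^n \cos (2\pi p_i) + V(p,q)$, where $V$ is any smooth function with $|V| \leq \ep < 1$. Then almost every $s \in [-n,n]$ at distance more than $\ep$ from $\{-n, -n+2, \dots, n\}$ is the energy of a non-contractible periodic orbit. Already for $n=3$ and $V=0$, the loops in the level $\{H=0\}$ generate $\pi_1(M)$. This level therefore has no compact lift to an infinite covering of $M$.
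\end{ex}

Applied to the standard torus, (ii) says that each non-empty regular level of a periodic function on $\R^n$ has a point at which the normal direction is rational. The proof of (iii) rests on a homological form of this fact, which is stable under $C^0$-perturbations. We describe it next.

\subsection{A linking criterion}
Homology is taken with coefficients in $\F = \Z/2$. A {\it domain} is a compact codimension-zero submanifold of $B$ with smooth boundary. For $X \subset B$, write $\widetilde X$ for its preimage in $\R^n$. Translations make $H_*(\widetilde X)$ a module over the group ring $R = \F[\Lambda_1]$.

\begin{dfn} \label{dfn-ess}
Let $P$ and $D$ be domains with $P \subset \inte D$. The pair $(P,D)$ is {\it essential} if the image of $H_*(\widetilde P) \to H_*(\widetilde D)$ is infinite-dimensional over $\F$. It is {\it strongly essential} if this image contains an element whose annihilator in $R$ is zero.
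\end{dfn}

Suppose that $P \neq \emptyset$, $D \neq B$, and that $P \hookrightarrow D$ is a homotopy equivalence. Then $(P,D)$ is essential, and it is strongly essential if $\chi(D) \neq 0$ (Proposition \ref{prop-ess}). Given a pair $(P,D)$ with $D \neq B$, put $Q = B \setminus \inte D$. For $H \in C^{\infty}(\R/\Z \times M)$ define
\[ H^-(p) = \int_0^1 \min_{\pi^{-1}(p)} H_t \, dt, \qquad H^+(p) = \int_0^1 \max_{\pi^{-1}(p)} H_t \, dt, \]
\[ \Delta(H) = \min_P H^- - \max_Q H^+. \]
There are two cases, according to whether the periods have to be taken into account.

\begin{theorem} \label{thm-orbit}
Let $H \in C^{\infty}(\R/\Z \times M)$. The class in {\rm (a)} and the constants below depend only on $(P,D)$ and $\Lambda$.
\begin{itemize}
\item[(a)] If $\Gamma$ is cyclic and $(P,D)$ is essential, then there exist a primitive $a \in \Lambda_0$ and $C>0$ such that, for all positive integers $j,k$ with $k \Delta(H) > jC$, there is a $k$-periodic orbit of $H$ in the class $ja$.
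\item[(b)] If $(P,D)$ is strongly essential and $\Gamma$ is arbitrary, then there exists $C>0$ such that, for all non-zero $a \in \Lambda_0$ and all positive integers $k$ with $k\Delta(H) > C|a|$, there is a $k$-periodic orbit of $H$ in the class $a$.
\end{itemize}
\end{theorem}

For autonomous Hamiltonians this leads to almost existence.

\begin{theorem} \label{thm-ae}
Let $H \in C^{\infty}(M)$, and suppose that $s_0 := \max_{\pi^{-1}(Q)} H$ is smaller than $s_1 := \min_{\pi^{-1}(P)} H$. In case {\rm (a)} of Theorem \ref{thm-orbit}, with the same $a$ and $C$,
\[ \int_{s_0}^{s_1} T_a(H,s)\, ds \leq C. \]
In case {\rm (b)}, this integral is at most $C|a|$ for every non-zero $a \in \Lambda_0$.
\end{theorem}

So the cyclicity of $\Gamma$ is not needed in Theorem \ref{thm-main}(iii) when $\chi(\{h \geq c_0\}) \neq 0$. We give two applications. The first is a case of the Weinstein conjecture on tori.

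\begin{cor} \label{cor-stable}
Assume the hypothesis of {\rm (a)} or {\rm (b)} in Theorem \ref{thm-orbit}. Let $W \subset M$ be a compact codimension-zero submanifold with $\pi^{-1}(P) \subset \inte W$ and $W \subset \pi^{-1}(\inte D)$. If $\partial W$ is stable, for instance of contact type, then it carries a non-contractible closed characteristic.
\end{cor}

The second concerns Problem 2 of Albach, Hryniewicz and Oancea in \cite{OP26}. It asks whether periodic orbits of Hamiltonian diffeomorphisms of the standard torus grow at least quadratically. Let $\mathcal N_H(T)$ be the number of periodic orbits of the time-one map of $H$ with least period at most $T$.

\begin{cor} \label{cor-growth}
Let $H \in C^{\infty}(\R/\Z \times M)$ satisfy $\Delta(H)>0$. In case {\rm (a)} of Theorem \ref{thm-orbit} we have $\liminf_{T \to \infty} \mathcal N_H(T)/T^2 > 0$. In case {\rm (b)} we have $\liminf_{T \to \infty} \mathcal N_H(T)/T^{n+1} > 0$.
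\end{cor}

On the standard torus, this gives a positive answer to that problem on a $C^0$-open set of Hamiltonians which contains every non-constant $h \circ \pi$.

\begin{remark}
Some hypothesis on $(P,D)$ is needed in Theorem \ref{thm-orbit}, as in Polterovich's example \cite{Pol14}. Take the standard torus with $n \geq 2$, and let $P$ and $Q$ be sufficiently small balls around two distinct points. There are two linearly independent $b \in \Z^n$ such that $p \mapsto b \cdot p \in \R/\Z$ sends $P$ and $Q$ to disjoint arcs. Given $a \neq 0$, one of these $b$ is not parallel to $a$. Functions of $b \cdot p$ have no orbit in the class $a$, and their $\Delta$ can be arbitrarily large.
\end{remark}

\begin{remark} \label{rmk-limit}
The constant $C$ measures the size of a cycle in $\widetilde P$, and we do not know how to bound it independently of $(P,D)$. Moreover, an arbitrary energy level may meet every fiber of $\pi$, in which case our criterion says nothing. This is why Question \ref{question} is not answered in full.
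\end{remark}

\subsection{Outline of the paper}
Section \ref{sec-pre} recalls generating functions and three facts from algebra and topology. In Section \ref{sec-link} we find the directions in which a cycle of $\widetilde P$ cannot be pushed to infinity. The use of half-space finiteness conditions and valuations there comes from Bieri--Strebel \cite{BS80} and Bieri--Groves \cite{BG84}. In other language, we find a rational class with non-zero Novikov homology; Novikov homology was used for symplectic intersection problems by Sikorav \cite{Sik86}. Section \ref{sec-action} contains the estimates for the action functional, in the finite-dimensional model of Chaperon \cite{Cha84}. Theorem \ref{thm-orbit} is proved in Section \ref{sec-orbit} by a linking argument in the spirit of \cite{BR79} and \cite{CZ83}. In Section \ref{sec-ae} we prove Theorems \ref{thm-ae} and \ref{thm-main}, adapting the monotonicity argument of \cite{Str90} and \cite{HZ94}. The two corollaries are proved in Section \ref{sec-app}.

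\section{Preliminaries} \label{sec-pre}

\subsection{Generating functions}
We regard $H \in C^{\infty}(\R/\Z \times M)$ as a $\Lambda$-periodic function on $\R^{2n}$, so all its derivatives are bounded. For a positive integer $N$ and $1 \leq i \leq N$, let $I_i = [\frac{i-1}{N}, \frac{i}{N}]$. Let $\phi_i: \R^{2n} \to \R^{2n}$ be the flow map of $H$ over the interval $I_i$.

\begin{lemma} \label{lem-gf}
There is a constant $c$, depending only on $H$, such that for all large $N$ there are smooth $\Lambda$-periodic functions $S_i: \R^{2n} \to \R$ with the following properties.
\begin{itemize}
\item[(1)] $\phi_i(p,q) = (p',q')$ if and only if $q' - q = \partial_{p} S_i(p',q)$ and $p - p' = \partial_q S_i(p',q)$.
\item[(2)] $\left| S_i(p',q) - \int_{I_i} H_t(p',q)\, dt \right| \leq c/N^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\phi_i(p,q) = (p',q')$. For large $N$, the map $(p,q) \mapsto (p',q)$ differs from the identity by a map with Lipschitz constant less than one. It is therefore a diffeomorphism, and it commutes with $\Lambda$. So $(p',q)$ determines a unique trajectory $(p(t),q(t))$ on $I_i$ which starts over $q$ and ends over $p'$. Set
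\[ S_i(p',q) = \int_{I_i} \Big( H_t(p(t),q(t)) + (p' - p(t)) \cdot \dot q(t) \Big)\, dt. \]
This function is $\Lambda$-periodic. It satisfies (2) because the trajectory has bounded speed and stays within $O(1/N)$ of $(p',q)$. Next,
\[ S_i = p' \cdot (q'-q) - \int_{I_i} (p(t) \cdot \dot q(t) - H_t)\, dt, \]
and the differential of the last integral, as a function on the space of trajectories, is $p' \cdot dq' - p \cdot dq$. Hence $dS_i = (q'-q)\cdot dp' + (p-p') \cdot dq$, which gives (1).
\end{proof}

\subsection{Modules over the group ring}
We write $t^b \in R$ for the element corresponding to $b \in \Lambda_1$. It acts on chains by translation by $b$. The ring $R$ is a Laurent polynomial ring, so it is a Noetherian integral domain. Given a domain $D$, fix a finite triangulation of $D$ and lift it to $\widetilde D$. The simplicial chain complex $C_*(\widetilde D)$ is a finitely generated free $R$-module. A basis $\{e_l\}$ is given by one lift of each simplex. In particular $H_*(\widetilde D)$ is a Noetherian $R$-module.

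We use the following standard facts.
\begin{itemize}
\item[(F1)] (Krull's intersection theorem, Theorem 8.9 in \cite{Mat86}) Let $I$ be an ideal in a Noetherian ring, and let $E$ be a finitely generated module. Every element of $\bigcap_k I^k E$ is annihilated by an element of $1+I$.
\item[(F2)] A finitely generated commutative $\F$-algebra of infinite dimension over $\F$ has a quotient which is an integral domain of Krull dimension one. The fraction field $K$ of this quotient is a finite extension of $\F(x)$ for every transcendental $x \in K$. The $x$-adic valuation then extends to a discrete valuation of $K$.
\item[(F3)] (Cartan--Leray) For a regular covering $\widetilde X \to X$ with group $G$, where $\widetilde X$ need not be connected, there is a spectral sequence $E^2_{r,s} = H_r(G; H_s(\widetilde X)) \Rightarrow H_{r+s}(X)$.
\end{itemize}

\section{Linking directions} \label{sec-link}

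We first check that superlevel sets give essential pairs.

\begin{prop} \label{prop-ess}
Let $P \subset \inte D$ be domains with $P \neq \emptyset$ and $D \neq B$, such that $P \hookrightarrow D$ is a homotopy equivalence. Then $(P,D)$ is essential. If $\chi(D) \neq 0$, it is strongly essential.
\end{prop}

\begin{proof}
The map $H_*(\widetilde P) \to H_*(\widetilde D)$ is an isomorphism. Suppose that $H_*(\widetilde D)$ is finite-dimensional. It is then a finite set, so a subgroup $G \cong \Z^n$ of finite index in $\Lambda_1$ acts trivially on it. Let $d \geq 0$ be the top degree in which it is non-zero. In (F3) for $\widetilde D \to \widetilde D/G$ we have $E^2_{r,s} = H_r(T^n) \otimes H_s(\widetilde D)$. The corner term $E^2_{n,d}$ is non-zero, and it is neither the source nor the target of a non-zero differential. Hence $H_{n+d}(\widetilde D/G) \neq 0$. On the other hand, $B$ is connected and $D \neq B$, so every component of the compact $n$-manifold $\widetilde D/G$ has non-empty boundary. Its homology therefore vanishes in degrees $\geq n$. This is a contradiction.

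For the last assertion, the alternating sum of the ranks over $R$ of the modules $H_i(\widetilde D)$ equals that of the modules $C_i(\widetilde D)$, which is $\chi(D)$. If $\chi(D) \neq 0$, some $H_i(\widetilde D)$ is not a torsion module.
\end{proof}

The following definition contains all that the variational argument needs.

\begin{dfn} \label{dfn-linked}
Let $a \in \R^n \setminus \{0\}$ and $C>0$. The pair $(P,D)$ is {\it $(a,C)$-linked} if there are $w \in \R$ and a cycle $z$ in $\widetilde P \cap \{a \cdot p \leq w\}$ which is not homologous in $\widetilde D$ to any cycle in $\widetilde D \cap \{a \cdot p < w - C\}$.
\end{dfn}

An $(a,C)$-linked pair is $(\lambda a, \lambda C)$-linked for every $\lambda>0$. Let $\Lambda_1^* = \{a \in \R^n \,|\, a \cdot \Lambda_1 \subset \Z\}$ be the dual lattice.

\begin{prop} \label{prop-link}
\begin{itemize}
\item[(a)] If $(P,D)$ is essential, it is $(a,C)$-linked for some non-zero $a \in \Lambda_1^*$ and some $C>0$.
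\item[(b)] If $(P,D)$ is strongly essential, there is $C>0$ such that it is $(a,C|a|)$-linked for every non-zero $a \in \R^n$.
\end{itemize}
\end{prop}

Both parts use the following observation. There is $r>0$, depending only on the triangulation and the basis $\{e_l\}$, such that
\begin{equation} \label{deep}
t^b e_l \mbox{ meets } \{a \cdot p < -N\} \quad \Longrightarrow \quad a \cdot b < -N + r|a|
\end{equation}
for all $a \in \R^n$ and $N \in \R$. A singular cycle in $\widetilde D \cap \{a \cdot p < -N\}$ lies in the subcomplex formed by the simplices which meet this set, together with their faces. So, after enlarging $r$, it is homologous to a simplicial cycle which is a sum of simplices $t^b e_l$ with $a \cdot b < -N + r|a|$.

\begin{proof}[Proof of Proposition \ref{prop-link}]
(a) The image of $H_*(\widetilde P)$ in $H_*(\widetilde D)$ is a finitely generated $R$-module of infinite dimension. Hence it contains a class $\zeta \in H_d(\widetilde D)$, represented by a cycle $z$ in $\widetilde P$, such that $R/\Ann(\zeta)$ has infinite dimension. By (F2) there is a prime ideal $\mathfrak p \supset \Ann(\zeta)$ such that $R/\mathfrak p$ has Krull dimension one. Let $K$ be its fraction field. The monomials $t^b$ generate $K$, so one of them is transcendental over $\F$. By (F2) again, there is a valuation $\nu: K^{\times} \to \Z$ which is non-zero on this monomial. The map $b \mapsto -\nu(t^b)$ is a non-zero homomorphism $\Lambda_1 \to \Z$. Thus there is a non-zero $a \in \Lambda_1^*$ with
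\[ \nu(t^b) = - a \cdot b \qquad \mbox{for all } b \in \Lambda_1. \]

Let $R_a \subset R$ be the subring spanned by the $t^b$ with $a \cdot b \leq 0$. Choose $b_0 \in \Lambda_1$ such that $a \cdot b_0$ is the negative generator of the group $a \cdot \Lambda_1$, and put $\tau = t^{b_0}$. Then $R_a$ is the polynomial ring in $\tau$ over the group ring of $\{b \in \Lambda_1 \,|\, a \cdot b = 0\}$, so it is Noetherian. Let $C^0 \subset C_d(\widetilde D)$ be the $R_a$-span of the basis elements $e_l$ of degree $d$. The cycles in $C^0$ form a finitely generated $R_a$-module. So does their image $E$ in $H_d(\widetilde D)$.

Suppose that for every $N$ the class $\zeta$ is represented by a cycle in $\widetilde D \cap \{a \cdot p < -N\}$. By the observation above, for every $k \geq 0$ it is then represented by a simplicial cycle in $\tau^k C^0$. Multiplying such a cycle by $\tau^{-k}$ gives a cycle in $C^0$. Hence $\zeta \in \bigcap_k \tau^k E$. By (F1) there is $g \in R_a$ with $(1 + \tau g)\zeta = 0$. It follows that $1 + \tau g \in \mathfrak p$, that is, $\tau g = -1$ in $K$. But $\nu(\tau)>0$, and the image of $R_a$ lies in the valuation ring of $\nu$. This is a contradiction.

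So there is $N$ such that $z$ is not homologous in $\widetilde D$ to a cycle in $\{a \cdot p < -N\}$. Take $w > -N$ such that $z$ lies in $\{a \cdot p \leq w\}$, and put $C = w+N$.

(b) Let $z$ be a cycle in $\widetilde P$ whose class $\zeta \in H_d(\widetilde D)$ has zero annihilator. Taking a homogeneous component, we may indeed assume that $z$ has a single degree $d$, since $R$ is an integral domain. Let $z'$ be a simplicial cycle representing $\zeta$. Over the fraction field of $R$, the chain $z'$ does not lie in the span of the boundaries. Choose a linear functional which vanishes on that span and not on $z'$, and clear denominators. This gives an $R$-linear map $f: C_d(\widetilde D) \to R$ which vanishes on boundaries and has $f(z') \neq 0$.

Choose $r' > 0$ such that $z$ lies in $\{|p| \leq r'\}$, and such that $|b| \leq r'$ for every monomial $t^b$ occurring in $f(z')$ or in some $f(e_l)$. Suppose that $z$ is homologous to a cycle in $\widetilde D \cap \{a \cdot p < -N\}$. By the observation above, every monomial $t^b$ occurring in $f(z')$ then satisfies $a \cdot b < -N + (r+r')|a|$. It also satisfies $a \cdot b \geq -r'|a|$. Hence $N < (r+2r')|a|$. Therefore $(P,D)$ is $(a,C|a|)$-linked, with $w = r'|a|$ and $C = r+3r'$.
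\end{proof}

\section{Action estimates} \label{sec-action}

Orbits in the class $a$ are the critical points of the action $\int (p \cdot \dot q - H)\, dt$ on paths which close up after translation by $(0,a)$. We replace this functional by a finite-dimensional one. Up to a quadratic form, it lies between the two functions $a \cdot p - H^{\pm}(p)$ in the sense of (3) and (4) below.

\begin{prop} \label{prop-action}
Let $H \in C^{\infty}(\R/\Z \times M)$, $a \in \Lambda_0$ and $\ep>0$. There exist $m$ and a smooth function $\A(p,q,u,v)$ on $X = \R^n \times \R^n \times \R^m \times \R^m$ with the following properties.
\begin{itemize}
\item[(1)] Every critical point of $\A$ gives a $1$-periodic orbit of $H$ in the class $a$.
\item[(2)] $\A = a \cdot p + |u|^2 - |v|^2 - \mathcal S$, where $\mathcal S$ is $\Lambda$-periodic in $(p,q)$, and $\mathcal S$ and $\nabla \mathcal S$ are bounded.
\item[(3)] $\A(p,q,u,0) \geq a \cdot p - H^+(p) - \ep$.
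\item[(4)] $\A(p,q,0,v) \leq a \cdot p - H^-(p) + \ep$.
\end{itemize}
\end{prop}

\begin{proof}
Take $N$ large, and let $S_i$ be as in Lemma \ref{lem-gf}. For $p_1, \dots, p_N, q_0, \dots, q_{N-1} \in \R^n$, put $q_N = q_0 + a$ and $p_0 = p_N$, and define
\[ \A = \sum_{i=1}^N \Big( p_i \cdot (q_i - q_{i-1}) - S_i(p_i, q_{i-1}) \Big). \]
The critical point equations are
\[ q_i - q_{i-1} = \partial_p S_i(p_i,q_{i-1}), \qquad p_{i-1} - p_i = \partial_q S_i(p_i,q_{i-1}) \qquad (1 \leq i \leq N). \]
They say that $\phi_i(p_{i-1},q_{i-1}) = (p_i,q_i)$ for each $i$. So the time-one map sends $(p_0,q_0)$ to $(p_0,q_0+a)$, which proves (1).

Introduce the linear coordinates
\[ p = p_N, \quad q = q_0, \quad \xi_i = q_i - q_{i-1}, \quad \eta_i = p_i - p \qquad (1 \leq i \leq N-1). \]
Thus $\xi, \eta \in \R^m$ with $m = n(N-1)$. Set $\eta_N = 0$. Then
\[ \A = a \cdot p + \eta \cdot \xi - \mathcal S, \qquad \mathcal S = \sum_{i=1}^N S_i(p+\eta_i, q_{i-1}). \]
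Writing $\xi = u+v$ and $\eta = u-v$ gives $\eta \cdot \xi = |u|^2 - |v|^2$. Translating $(p,q)$ by an element of $\Lambda$ translates every $(p_i,q_{i-1})$ by that element. This proves (2).

Let $\ell = \sup |\partial_p H|$. By Lemma \ref{lem-gf}(2),
\[ S_i(p+\eta_i,q_{i-1}) \leq \int_{I_i} \max_{\pi^{-1}(p)} H_t\, dt + \frac{\ell |\eta_i|}{N} + \frac{c}{N^2}, \]
and there is a corresponding lower bound with the minimum. We sum over $i$ and use $\sum_i |\eta_i| \leq \sqrt N\, |\eta|$ to get
\begin{equation} \label{S-bound}
H^-(p) - \frac{\ell |\eta|}{\sqrt N} - \frac cN \leq \mathcal S \leq H^+(p) + \frac{\ell |\eta|}{\sqrt N} + \frac cN.
\end{equation}
If $v=0$ then $|\eta| = |u|$, and if $u=0$ then $|\eta| = |v|$. Since $x^2 - \ell x/\sqrt N \geq -\ell^2/(4N)$ for all real $x$, both (3) and (4) follow from (\ref{S-bound}) once $(c + \ell^2/4)/N \leq \ep$.
\end{proof}

The function $\A$ is not bounded in the $p$-direction, but its gradient is periodic. This is enough for the deformation lemma.

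\begin{lemma} \label{lem-deform}
If $\A$ has no critical points, then $H_*(\{\A \leq \beta\}, \{\A \leq \beta'\}) = 0$ for all $\beta' < \beta$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-action}(2), $\nabla \A$ descends to $M \times \R^{2m}$, and $|\nabla \A| \to \infty$ as $|(u,v)| \to \infty$. So $|\nabla \A|$ has a positive lower bound. The vector field $-\nabla \A/|\nabla \A|^2$ is then bounded, hence complete, and $\A$ decreases at unit rate along it. Its flow retracts $\{\A \leq \beta\}$ onto $\{\A \leq \beta'\}$.
\end{proof}

\section{Proof of Theorem \ref{thm-orbit}} \label{sec-orbit}

The main step is the following proposition, which holds for any period group.

\begin{prop} \label{prop-orbit}
Suppose that $a \in \Lambda_0$ and that $(P,D)$ is $(a,C)$-linked. If $H \in C^{\infty}(\R/\Z \times M)$ satisfies $\Delta(H) > C$, then $H$ has a $1$-periodic orbit in the class $a$.
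\end{prop}

\begin{proof}
Take $z$ and $w$ from Definition \ref{dfn-linked}. Choose $\ep>0$ with $\Delta(H) > C + 2\ep$, and take $\A$ from Proposition \ref{prop-action}. Consider the open subsets
\[ G = \{a \cdot p < w - C\}, \qquad U = \inte \widetilde D \cup G \]
of $\R^n$. The class of $z$ in $H_*(U,G)$ is non-zero. Otherwise, by excision, it would vanish in $H_*(\inte \widetilde D, \inte \widetilde D \cap G)$, and $z$ would be homologous in $\widetilde D$ to a cycle in $\widetilde D \cap G$.

For an open set $O \subset \R^n$, let
\[ X_O = \{(p,q,u,v) \in X \,|\, p \in O \mbox{ or } v \neq 0\}. \]
Excision, the contractibility of the $(q,u)$-factor and the K\"unneth formula give
\[ H_{*+m}(X_U,X_G) \cong H_{*+m}\big((U,G) \times (\R^m, \R^m \setminus \{0\})\big) \cong H_*(U,G). \]
Let $B_{\rho} \subset \R^m$ be the closed ball of radius $\rho$. Let $Z$ be the image of the relative cycle $z \times [B_{\rho}, \partial B_{\rho}]$ under the map $(p,v) \mapsto (p,0,0,v)$. Under the isomorphism above, $Z$ corresponds to $z$. So $Z$ represents a non-zero class in $H_*(X_U,X_G)$.

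We now place $Z$ and the pair $(X_U,X_G)$ relative to the sublevel sets of $\A$. Put
\[ \beta = w - \min_P H^- + \ep, \]
and fix $\beta' < \beta$ with $\beta' < w - C - \max_B H^+ - \ep$.

First, $Z$ lies in $\{\A \leq \beta\}$ by Proposition \ref{prop-action}(4). On $\partial Z$ we have $\A \leq w - \rho^2 + \sup |\mathcal S|$. So $\partial Z$ lies in $\{\A \leq \beta'\}$ when $\rho$ is large.

Second, a point outside $X_U$ has $v=0$, $p \in \widetilde Q$ and $a \cdot p \geq w-C$. At such a point Proposition \ref{prop-action}(3) gives
\[ \A \geq w - C - \max_Q H^+ - \ep = \beta + \Delta(H) - C - 2\ep > \beta. \]
Hence $\{\A \leq \beta\} \subset X_U$. Likewise, a point outside $X_G$ has $v=0$ and $a \cdot p \geq w - C$, so $\A > \beta'$ there. Hence $\{\A \leq \beta'\} \subset X_G$.

It follows that the inclusion induces a non-zero map
\[ H_*(\{\A \leq \beta\}, \{\A \leq \beta'\}) \to H_*(X_U,X_G). \]
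By Lemma \ref{lem-deform}, $\A$ has a critical point. Proposition \ref{prop-action}(1) gives the required orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-orbit}]
The $k$-periodic orbits of $H$ are the $1$-periodic orbits of $H^{(k)}_t = kH_{kt}$, and $\Delta(H^{(k)}) = k\Delta(H)$.

(a) Write $\Gamma = \lambda \Z$ with $\lambda>0$. Then $\lambda^{-1}\Lambda_0$ is a subgroup of rank $n$ in $\Lambda_1^*$, so it has finite index. Therefore each non-zero element of $\Lambda_1^*$ is a positive multiple of a primitive element of $\Lambda_0$. By Proposition \ref{prop-link}(a), the pair $(P,D)$ is $(a,C)$-linked for some primitive $a \in \Lambda_0$ and some $C>0$. It is then $(ja,jC)$-linked for every $j \geq 1$. Apply Proposition \ref{prop-orbit} to $H^{(k)}$ and the class $ja$.

(b) Apply Proposition \ref{prop-link}(b), and then Proposition \ref{prop-orbit} to $H^{(k)}$.
\end{proof}

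\section{Proofs of Theorem \ref{thm-ae} and Theorem \ref{thm-main}} \label{sec-ae}

\begin{proof}[Proof of Theorem \ref{thm-ae}]
In either case, Theorem \ref{thm-orbit} gives a class $a \neq 0$ and a constant $C_a$ (equal to $C$ or to $C|a|$) such that every Hamiltonian with $\Delta > C_a$ has a $1$-periodic orbit in the class $a$. We show that the integral is at most $C_a$.

Let $\phi_H^t$ be the flow on $\R^{2n}$. Suppose that $\phi_H^{\tau_i}(x_i) = x_i + (0,a)$, where $0 < \tau_i \leq \kappa$ and $H(x_i) \to s$. Translate the $x_i$ by elements of $\Lambda$ and pass to a subsequence. Then $x_i \to x$ and $\tau_i \to \tau \leq \kappa$, with $\phi_H^{\tau}(x) = x+(0,a)$. Here $\tau>0$ because $a \neq 0$. Thus the least period is attained whenever it is finite, and $T_a(H,\cdot)$ is lower semicontinuous. In particular it is measurable.

For $s \in [s_0,s_1)$, let $\mathcal F_s$ be the set of all $F \in C^{\infty}(M)$ such that
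\begin{itemize}
\item $\supp F \subset \{H > s\}$;
\item $F$ equals a constant $\mu(F)$ on $\pi^{-1}(P)$;
\item $F$ has no orbit in the class $a$ with period in $(0,1]$.
\end{itemize}
This set contains $0$. Each $F \in \mathcal F_s$ vanishes on $\pi^{-1}(Q)$, so $\mu(F) = \Delta(F) \leq C_a$. Hence
\[ \sigma(s) := \sup\{\mu(F) \,|\, F \in \mathcal F_s\} \]
is a non-increasing function with values in $[0,C_a]$. It is differentiable almost everywhere, and $\int_{s_0}^{s_1} |\sigma'| \leq C_a$. It remains to prove that
\begin{equation} \label{period}
T_a(H,s) \leq |\sigma'(s)|
\end{equation}
at each $s \in (s_0,s_1)$ where the derivative exists.

Fix $\kappa > \kappa' > |\sigma'(s)|$. For all small $\delta>0$ we have $s+\delta<s_1$ and $\sigma(s+\delta) > \sigma(s) - \kappa'\delta$. Choose $F \in \mathcal F_{s+\delta}$ with $\mu(F) > \sigma(s) - \kappa'\delta$. Choose a smooth $f: \R \to \R$ with $0 \leq f' \leq \kappa$, such that $f=0$ near $(-\infty,s]$ and $f = \kappa'\delta$ near $[s+\delta,\infty)$. The function $F_1 = F + f \circ H$ is supported in $\{H>s\}$. On $\pi^{-1}(P)$ it equals the constant $\mu(F)+\kappa'\delta$, which exceeds $\sigma(s)$. So $F_1 \notin \mathcal F_s$, and $F_1$ has an orbit $x$ in the class $a$ with period $\tau \leq 1$.

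On $\{H > s+\delta\}$ the Hamiltonian vector fields of $F_1$ and $F$ agree. Therefore $\supp F$ is invariant under the flow of $F_1$, and the orbits in it are orbits of $F$. Since $F \in \mathcal F_{s+\delta}$, the orbit $x$ lies outside $\supp F$. There the vector field of $F_1$ is $f'(H)X_H$. As $x$ is not constant, it lies on a level $\{H = s'\}$ with $f'(s')>0$, so $s' \in (s,s+\delta)$. After reparametrization, $x$ is an orbit of $H$ in the class $a$ with period $f'(s')\tau \leq \kappa$. Letting $\delta \to 0$ and using lower semicontinuity, we get $T_a(H,s) \leq \kappa$. This proves (\ref{period}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i) $\Rightarrow$ (iii). Let $P = \{h \geq c_1\}$ and $D = \{h \geq c_0\}$, where $c_0<c_1$. These are domains, with $P \neq \emptyset$, $P \subset \inte D$ and $Q = \{h \leq c_0\} \neq \emptyset$. Since $c_0$ is an attained regular value, $D \neq B$. The gradient flow of $h$ shows that $P \hookrightarrow D$ is a homotopy equivalence. By Proposition \ref{prop-ess}, the pair is essential. If $|H - h \circ \pi| \leq \ep$, then $s_0 \leq c_0+\ep$ and $s_1 \geq c_1 - \ep$. So Theorem \ref{thm-ae} applies.

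(iii) $\Rightarrow$ (ii). Let $c \in h(B)$ be a regular value. It lies in the interior of an interval $[c_0,c_1] \subset h(B)$ of regular values. The flow of $h \circ \pi$ is $(p,q) \mapsto (p,q+t\nabla h(p))$. By (iii) with $H = h \circ \pi$, almost every level of $h$ near $c$ contains a point where $\nabla h$ is a positive multiple of $a$. By compactness, and since $\nabla h \neq 0$ on $\{h=c\}$, the level $\{h=c\}$ contains such a point as well. The orbits over this point are periodic.

(ii) $\Rightarrow$ (i). For non-zero $\alpha \in \Lambda_1^*$, take $h = \sin(2\pi\, \alpha \cdot p)$, as in Zehnder's example. On the regular level $\{h=0\}$ the flow is a translation in the direction $(0,\alpha)$. By (ii), some non-zero real multiple of $\alpha$ lies in $\Lambda_0$. Let $\alpha_1, \dots, \alpha_n$ be a basis of $\Lambda_1^*$, and choose $\lambda_i \neq 0$ with $\lambda_i \alpha_i \in \Lambda_0$. The vectors $\lambda_i\alpha_i$ form a basis of $\Lambda_0 \otimes \Q$ over $\Q$. For $i>1$, choose $\lambda \neq 0$ with $\lambda(\alpha_1+\alpha_i) \in \Lambda_0$. Expanding this vector in the basis shows that $\lambda/\lambda_1$ and $\lambda/\lambda_i$ are rational. Hence $\lambda_i \in \lambda_1\Q$ for all $i$, and $\Gamma \subset \lambda_1\Q$. Being finitely generated, $\Gamma$ is cyclic.
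\end{proof}

\section{Applications to stable hypersurfaces and growth} \label{sec-app}

Recall from \cite{HZ94} that a closed hypersurface $\Sigma$ is {\it stable} if it has a tubular neighborhood $\Sigma \times (-\delta,\delta)$ in which the identifications $\Sigma \to \Sigma \times \{s\}$ preserve the characteristic foliations. Hypersurfaces of contact type are stable.

\begin{proof}[Proof of Corollary \ref{cor-stable}]
Take such a neighborhood of $\Sigma = \partial W$, disjoint from $\pi^{-1}(P \cup Q)$, with $s>0$ on the side of $W$. Choose $H \in C^{\infty}(M)$ which equals $s$ for $|s| \leq \delta/2$, is larger than $\delta/2$ on the rest of $W$, and is smaller than $-\delta/2$ on the rest of $M \setminus W$. Then $s_0 < -\delta/2$ and $s_1 > \delta/2$. By Theorem \ref{thm-ae}, some $\Sigma \times \{s\}$ with $|s|<\delta/2$ carries a non-contractible closed characteristic. By stability, so does $\Sigma$.
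\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-growth}]
Let $(a',k)$ be a primitive element of $\Lambda_0 \times \Z$ with $k \geq 1$, and consider a $k$-periodic orbit in the class $a'$. Suppose that its least integer period is $k/d$. Then $(0,a')/d \in \Lambda$, so $a'/d \in \Lambda_0$, and primitivity forces $d=1$. Thus the orbit has least period $k$ under the time-one map. Different primitive pairs $(a',k)$ therefore give different periodic orbits.

In case (a), Theorem \ref{thm-orbit} provides an orbit for each pair $(ja,k)$ with $j,k$ coprime and $1 \leq j < k\Delta(H)/C$. In case (b), it provides one for each primitive pair $(a',k)$ with $0<|a'| < k\Delta(H)/C$. In a lattice of rank $\varrho \geq 2$, the primitive points have positive density $1/\zeta(\varrho)$ in dilates of any bounded convex body. So the number of these pairs with $k \leq T$ is asymptotic to a positive multiple of $T^2$ in case (a), and of $T^{n+1}$ in case (b).
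\end{proof}

\end{document}
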